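\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
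\DeclareMathOperator{\tr}{tr}

\title[Spectral convergence without hyperfiniteness]{Uniform spectral convergence for graph sequences without hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integrated density of states of a self-adjoint, pattern-invariant operator of finite range is approximated uniformly along every Benjamini--Schramm convergent sequence of coloured graphs. This was known for hyperfinite sequences, for integer coefficients and for group ring elements of sofic groups. The general case answers questions of Pogorzelski and of Donoso-Echenique, Pogorzelski and Schr\"odl-Baumann. We need no bound on the vertex degrees or on the coefficients, and the coefficients may depend measurably on independent random labels. Moreover, the convergence is uniform not only in the energy, but also over all operators of a given range. This yields a Banach space-valued convergence theorem for arbitrary weakly convergent sequences. The proofs are elementary and contain a short proof of Jaikin-Zapirain's L\"uck approximation theorem over the complex numbers.
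\end{abstract}

\maketitle

{\bf Keywords:} Graph convergence; integrated density of states; L\"uck approximation.

Mathematics subject classification: \quad 05C50, 05C80, 47B80, 15A63.

\section{Introduction}

This paper is concerned with the eigenvalue counting functions of local operators on a sequence $(G_n)$ of finite graphs which converges weakly, that is, in the sense of {\sc Benjamini} and {\sc Schramm} \cite{BS}. A kernel $h$ of range $R$ is a rule which computes the entries of a Hermitian matrix $H_n$ from the $R$-balls of $G_n$. The normalized eigenvalue counting functions $N_{G_n,h}$ of these matrices converge to the {\em integrated density of states} (IDS) $N_h$ at the continuity points of the latter. The difficulty lies in the jumps of $N_h$, which decide whether the convergence takes place in the supremum norm. Our goal is to show that
\begin{equation}\label{eqn:goal}
\lim_{n\to\infty}\ \sup_{h \text{ of range } R}\ \sup_{\lambda\in\RR}\ \big|N_{G_n,h}(\lambda)-N_h(\lambda)\big|=0
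\end{equation}
for {\em every} weakly convergent sequence. For one fixed kernel, uniform convergence in $\lambda$ has been obtained under three kinds of hypotheses.
\begin{itemize}
\item {\em Amenability.} Building on work of {\sc Elek} \cite{El08,El12}, see also {\sc Newman} and {\sc Sohler} \cite{NS}, {\sc Pogorzelski} \cite{Pog} showed that weakly convergent, hyperfinite sequences of bounded degree are Cauchy in Elek's geometric distance. He deduced a convergence theorem for Banach space-valued, almost-additive functions, which applies to eigenvalue counting functions. Continuous disorder over amenable groups is treated in \cite{SSV}, and eigenspaces of amenable unimodular networks in \cite{Vep}.
\item {\em Arithmetic coefficients.} The method of {\sc L\"uck} \cite{Lu} was extended to algebraic coefficients over groups in \cite{DLMSY} and by {\sc Thom} \cite{Th}. {\sc Ab\'ert, Thom} and {\sc Vir\'ag} \cite{ATV} settled the case of integer coefficients on all weakly convergent sequences of bounded degree. Recently, {\sc Donoso-Echenique, Pogorzelski} and {\sc Schr\"odl-Baumann} \cite{DPS} treated random operators over sofic groups with finitely many rational coefficients. For weak convergence in the case of independent disorder, cf.\@ \cite{SS}.
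\item {\em Group invariance.} {\sc Jaikin-Zapirain} \cite{JZ} proved L\"uck approximation for matrices over the complex group ring of a sofic group.
\end{itemize}
The paper \cite{Pog} closes with two questions. Does the IDS exist uniformly for arbitrary coefficients in the absence of hyperfiniteness? Is there a Banach space-valued convergence theorem in this generality which covers spectral distributions? The first question is listed as open again in \cite{DPS}, already for Schr\"odinger operators over sofic groups with a random potential taking finitely many real values.

We answer both questions affirmatively. Our main result, Theorem~\ref{thm:main}, establishes \eqref{eqn:goal} without any of the three hypotheses. It allows for colours, unbounded degrees and independent disorder of arbitrary distribution. The uniformity in $h$ goes beyond what was asked: it holds over a non-compact family of operators, in which the jumps of $N_h$ move, merge and split. As in \cite{Pog}, we phrase the result as a Cauchy property. The geometric distance, for which hyperfiniteness is necessary (Remark~\ref{rem:necessary}), is replaced by a spectral distance.

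The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and the main theorem. In Section~\ref{sec:small}, a counting argument shows that sparse matrices with entries in a fixed finite set have few small non-zero singular values. This alone answers the first question. The uniformity in the coefficients is proven in Section~\ref{sec:pencil} by an approximate diagonalization of quadratic forms over function fields. In Section~\ref{sec:BAP}, we include the disorder, prove the main theorem and derive the Banach space-valued convergence theorem. Section~\ref{sec:IDS} collects consequences for the IDS and for L\"uck approximation.

\section{Graph convergence}\label{sec:prelim}

All graphs are simple and locally finite. Their vertices and directed edges carry colours from a fixed countable set, and isomorphisms preserve colours. We write $\cG$ for the collection of finite, non-empty graphs. The ball $B_r^G(x)$ is the subgraph induced on the vertices at path distance $d_G\le r$ from $x$, rooted at $x$. Let $\cA^r$ be the countable set of isomorphism classes of such $r$-balls. For $G,G'\in\cG$ and $\alpha\in\cA^r$, let $p(G,\alpha)$ be the proportion of vertices of $G$ whose $r$-ball lies in $\alpha$, and put
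\[
d_r(G,G'):=\frac12\sum_{\alpha\in\cA^r}|p(G,\alpha)-p(G',\alpha)|.
\]

\begin{Definition}[Weak convergence]
A sequence $(G_n)\subseteq\cG$ {\em converges weakly} if it is Cauchy with respect to every $d_r$. Equivalently, the limits $p(\alpha):=\lim_n p(G_n,\alpha)$ exist and form a probability vector on each $\cA^r$.
\end{Definition}

For bounded degrees and finitely many colours, the last requirement is automatic. The numbers $p(\alpha)$ determine a random connected rooted graph $(G_\infty,o)$, the {\em limit} of the sequence.

To model disorder, we use {\em labellings} $\omega\in[0,1]^{V(G)}$. Unless stated otherwise, the labels $\omega_x$ are independent and uniformly distributed.

\begin{Definition}[Kernels]\label{defi:kernel}
Let $R\in\NN$. A {\em kernel of range $R$} is a rule $h$ which assigns to every graph $G$ and every labelling $\omega$ a complex Hermitian matrix $H=H^\omega_G$, indexed by $V(G)$, such that
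\begin{itemize}
\item $H(x,y)=0$ if $d_G(x,y)>R$;
\item if $d_G(x,y)\le R$, then $H(x,y)$ depends only on the isomorphism class of the labelled ball $B_R^G(x)$ with the marked vertex $y$, and it is a Borel function of the labels.
\end{itemize}
The set of these kernels is denoted by $\cK_R$. A kernel is {\em deterministic} if it ignores the labels.
\end{Definition}

\begin{Examples}
\begin{itemize}
\item Every weakly convergent operator sequence in the sense of \cite[Section~6]{Pog} comes from a deterministic kernel. There, symmetry is required only on the graphs $G_n$. Passing to $(H+H^*)/2$ enforces it on all graphs and at most doubles the range.
\item The Anderson model $H=\Delta+\operatorname{diag}(f(\omega_x))$, with the graph Laplacian $\Delta$ and a Borel function $f:[0,1]\to\RR$, has range one. Every single-site distribution arises in this way.
\end{itemize}
\end{Examples}

For a finite Hermitian matrix $H$, let $n_H(\lambda)$ be the number of eigenvalues $\le\lambda$, counted with multiplicity. For $G\in\cG$ and $h\in\cK_R$, we set
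\[
N^\omega_{G,h}(\lambda):=\frac{n_{H_G^\omega}(\lambda)}{|V(G)|},\qquad N_{G,h}(\lambda):=\EE\,N^\omega_{G,h}(\lambda).
\]
For deterministic kernels, these two functions coincide.

We use the following known fact, cf.\@ \cite[Section~3.2]{Bor}: the weighted adjacency operator of a unimodular, locally finite random rooted graph with Hermitian weights (loops allowed) is almost surely essentially self-adjoint on the finitely supported functions. Weak limits of uniformly rooted finite graphs are unimodular, so this applies to $H^\omega_{G_\infty}$. (The fact is trivial for bounded degrees and coefficients.) Hence we can define the {\em integrated density of states} by
\[
N_h(\lambda):=\EE\,\big\langle\delta_o,\one_{]-\infty,\lambda]}(H^\omega_{G_\infty})\,\delta_o\big\rangle .
\]
In the setting of \cite{El08,Pog}, this is the function defined there through the trace of a von Neumann algebra, since both measures are compactly supported and have the same moments.

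\begin{Definition}[Spectral distance]
For $G,G'\in\cG$ and $R\in\NN$, we put
\[
\Delta_R(G,G'):=\sup_{h\in\cK_R}\|N_{G,h}-N_{G',h}\|_\infty .
\]
\end{Definition}

We can now state the main result.

\begin{Theorem}\label{thm:main}
A sequence $(G_n)\subseteq\cG$ is weakly convergent if and only if it is Cauchy with respect to $\Delta_R$ for every $R\in\NN$. In this case,
\[
\lim_{n\to\infty}\ \sup_{h\in\cK_R}\|N_{G_n,h}-N_h\|_\infty=0\qquad\text{for every }R\in\NN.
\]
\end{Theorem}

\section{Small singular values of sparse matrices}\label{sec:small}

For a real matrix $A$, let $s(A,\delta)$ be the number of its singular values in $]0,\delta]$. We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the operator norm.

\begin{Theorem}\label{thm:small}
Let $S\subseteq\RR$ be finite, $d\in\NN$ and $\eps>0$. Then there is $\delta>0$ such that
\[
s(A,\delta)\le\eps\,\rank A
\]
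for every matrix $A$, of any size, with entries in $S$ and at most $d$ non-zero entries in each row.
\end{Theorem}

For integer entries, estimates of this kind go back to {\sc L\"uck} \cite{Lu} and rest on the fact that a non-zero determinant has modulus at least one. For transcendental entries this tool is lost, and we count lattice points instead. We may assume that $0,1\in S$ and $\eps<1$. For a finite set $F\subseteq\RR$, put
\[
F':=\{s_1f_1+\dots+s_df_d\,|\,s_i\in S,\ f_i\in F\}\supseteq F.
\]
The sets constructed in the next lemma are familiar from sums of dilates \cite{KL} and from real interference alignment \cite{MOMK}.

\begin{Lemma}\label{lem:folner}
There is a finite set $F\subseteq\RR$ with $|F|\ge2$ and $4+\log|F'|-\log|F|\le\eps\log|F'|$.
\end{Lemma}

\begin{proof}
Let $\Gamma_j$ be the additive group generated by all products of $j$ elements of $S$. It is free abelian of some rank $\rho_j$ with $1\le\rho_j\le(j+1)^{|S|}$. As these ranks do not grow exponentially, there is $j$ with $\rho_j>(1-\eps)\rho_{j+1}$. Fix bases of $\Gamma_j$ and $\Gamma_{j+1}$. For $T\in\NN$, let $F$ consist of the elements of $\Gamma_j$ with all coordinates in $[-T,T]$. The elements of $F'$ lie in $\Gamma_{j+1}$ and have coordinates in $[-CT,CT]$, where $C$ does not depend on $T$. For large $T$, we obtain
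\[
4+(1-\eps)\log|F'|\le4+(1-\eps)\rho_{j+1}\log(2CT+1)\le\rho_j\log(2T+1)=\log|F|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $F$ from Lemma~\ref{lem:folner}. Let $g$ be the least distance between distinct points of $F'$, and put $\delta:=g/(2\max_{f\in F}|f|)$.

Let $r:=\rank A\ge1$ and let $B$ be an invertible $r\times r$ submatrix of $A$. For $j\le r$, the $j$-th largest singular value of $A$ is at least that of $B$. Thus $s(A,\delta)\le k:=s(B,\delta)$, and we may assume $k\ge1$. Let $P$ be the $k\times r$ matrix whose rows are orthonormal left singular vectors of $B$ for its $k$ smallest singular values. Then $PP^T=I$ and $\|PB\|\le\delta$. The vectors $y=Bx$ with $x\in F^r$ are distinct, and they satisfy
\begin{equation}\label{eqn:slab}
y\in(F')^r,\qquad|Py|\le g\sqrt r/2.
\end{equation}

We bound the number of solutions of \eqref{eqn:slab}. By the Cauchy--Binet formula, the squares of the $k\times k$ minors of $P$ sum to one. So there is a set $J$ of $k$ columns with $|\det P_J|\ge2^{-r/2}$. Fix the coordinates of $y$ outside $J$, which can be done in $|F'|^{r-k}$ ways. The open cubes of side $g$ centred at the admissible vectors $y_J\in\RR^k$ are disjoint. Since $\|P_J\|\le1$, they are all mapped by $P_J$ into the ball of radius $g\sqrt r$ around $-P_{J^c}y_{J^c}$. This ball has volume at most
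\[
g^k\int_{\RR^k}e^{\pi(r-|z|^2)}\,dz=g^ke^{\pi r}.
\]
Hence there are at most $2^{r/2}e^{\pi r}\le e^{4r}$ admissible vectors $y_J$. It follows that
\[
|F|^r\le e^{4r}\,|F'|^{r-k}.
\]
Taking logarithms, we get $k\log|F'|\le r\,(4+\log|F'|-\log|F|)\le\eps r\log|F'|$.
\end{proof}

\section{Uniform convergence of the inertia}\label{sec:pencil}

For a real symmetric matrix or bilinear form $T$, let $\iota_+(T)$ and $\iota_-(T)$ be the numbers of its positive and negative eigenvalues. Throughout this section, $M_{1,n},\dots,M_{m,n}$ are real symmetric $\nu_n\times\nu_n$ matrices with the following properties.
\begin{enumerate}
\item[(P1)] All entries lie in one finite set, and the number of non-zero entries per row is bounded independently of $n$.
\item[(P2)] For all $i_1,\dots,i_l$, the sequence $\nu_n^{-1}\tr(M_{i_1,n}\cdots M_{i_l,n})$ converges.
\end{enumerate}
For $c\in\RR^m$, we write $M_n(c):=\sum_ic_iM_{i,n}$.

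\begin{Theorem}\label{thm:pencil}
The functions $c\mapsto\iota_+(M_n(c))/\nu_n$ converge uniformly on $\RR^m$.
\end{Theorem}

\subsection{Definable subspaces}

We first extend Theorem~\ref{thm:small} to matrices obtained from the $M_{i,n}$ by finitely many operations of linear algebra. These play the role which the $*$-regular closure has in \cite{JZ}. All objects are sequences indexed by $n$, and we often drop the index.

A {\em local matrix} is a sequence of block matrices of a fixed format whose blocks are fixed real non-commutative polynomials in $M_{1,n},\dots,M_{m,n}$. Local matrices are closed under sums, products and transposition. They satisfy (P1), so that their norms are bounded and Theorem~\ref{thm:small} applies to them. By (P2) and the Weierstrass theorem, $\nu_n^{-1}\tr\varphi(X_n)$ converges for each symmetric local matrix $X$ and each continuous function $\varphi$.

\begin{Definition}
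A sequence of subspaces $Z_n\subseteq(\RR^{\nu_n})^p$ is {\em definable} if there are local matrices $A,B$ with $Z_n=\{x\,|\,A_nx\in\ran B_n\}$ for all $n$. A sequence of linear maps $T_n:(\RR^{\nu_n})^p\to(\RR^{\nu_n})^q$ is {\em definable} if the sequence of their graphs is.
\end{Definition}

In other words, a definable subspace is described by local linear equations with auxiliary variables. Hence definable subspaces are closed under finite intersections, and under images and preimages by local matrices. They are closed under orthogonal complements, because $Z^\perp=A^T(\ker B^T)$. Local matrices and compositions of definable maps are definable. So is the orthogonal projection $P_Z$ onto a definable subspace, since its graph is $\{(x,z)\,|\,z\in Z,\ x-z\in Z^\perp\}$.

\begin{Lemma}\label{lem:definable}
Let $T$ be a definable map.
\begin{enumerate}[(a)]
\item For each $\eps>0$, there is $\delta>0$ with $s(T_n,\delta)\le\eps\nu_n$ for all $n$.
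\item If all $T_n$ are symmetric, then $\iota_\pm(T_n)/\nu_n$ converge.
\end{enumerate}
\end{Lemma}

\begin{proof}
There are local matrices $A,B,C$ such that $Tx=z$ if and only if $Ax+Bz+Cy=0$ for some $y$.

(a) Put $D:=(A\ \ C)$ and $a:=1+\sup_n\|B_n\|$. Let $E$ be the span of the right singular vectors of $T$ with singular values in $]0,\delta]$. Then $E\perp\ker T$. Choose a linear map $x\mapsto y(x)$ on $E$ with $D(x,y(x))=-BTx$, and let $u(x)$ be the component of $(x,y(x))$ orthogonal to $\ker D$. The first entry of any vector in $\ker D$ lies in $\ker T$. Therefore,
\[
|u(x)|\ge|x|\qquad\text{and}\qquad|Du(x)|\le a\delta|x|\le a\delta|u(x)|.
\]
So $u(E)\subseteq(\ker D)^\perp$ has the same dimension as $E$, and the min-max principle gives $s(T,\delta)\le s(D,a\delta)$. Now apply Theorem~\ref{thm:small} to $D$, whose rank is $O(\nu_n)$.

(b) Fix $\eps>0$ and take $\delta$ from (a). This time, put $D:=(B\ \ C)$. The equation $D(z,y)=-Ax$ is solvable, and each solution has $z=Tx$. Thus $T=-\Pi D^+A$, where $D^+$ is the Moore--Penrose inverse and $\Pi(z,y):=z$. By Theorem~\ref{thm:small}, there is $\gamma>0$ with $s(D_n,\gamma)\le\eps\nu_n/2$ for all $n$. Let $f$ be a polynomial with $|f(t)-1/t|\le\eta$ for $\gamma^2\le t\le\sup_n\|D_n\|^2$. The singular value decomposition shows that $D^+-f(D^TD)D^T$ is the sum of a matrix of norm at most $\eta\|D\|$ and a matrix of rank at most $\eps\nu_n/2$.

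Let $X$ be the symmetric part of the local matrix $-\Pi f(D^TD)D^TA$. If $\eta$ is small enough, then $T-X$ is the sum of a symmetric matrix of norm at most $\delta/4$ and a symmetric matrix of rank at most $\eps\nu_n$. Let $\varphi:\RR\to[0,1]$ be continuous, equal to $0$ on $]-\infty,\delta/4]$ and equal to $1$ on $[3\delta/4,\infty[$. Weyl's inequalities and (a) yield
\[
\iota_+(T_n)-2\eps\nu_n\le\tr\varphi(X_n)\le\iota_+(T_n)+\eps\nu_n.
\]
Since $\nu_n^{-1}\tr\varphi(X_n)$ converges and $\eps$ is arbitrary, $\iota_+(T_n)/\nu_n$ converges. The same holds for $-T$.
\end{proof}

Part (b) contains the pointwise convergence in Theorem~\ref{thm:pencil}.

\subsection{Proof of Theorem~\ref{thm:pencil}}

Fix a sequence of points $c^k\in\RR^m$ and a free ultrafilter $\cU$ on $\NN$. The phrase `almost all $k$' refers to $\cU$. It suffices to show that
\begin{equation}\label{eqn:ultra}
\lim_{k\to\cU}\frac{\iota_+(M_{n_k}(c^k))}{\nu_{n_k}}
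\end{equation}
has the same value for all sequences $n_k\to\infty$. Indeed, a failure of the uniform Cauchy property would provide points $c^k$ and two index sequences with different values. We will split the quadratic form into finitely many orthogonal pieces, on each of which it has a single order of magnitude along $(c^k)$.

\medskip
{\em Step 1: The coefficient ring.} The polynomials vanishing at $c^k$ for almost all $k$ form a prime ideal $I$ of $\RR[t_1,\dots,t_m]$. Let $\Lambda$ be the quotient ring and $K$ its field of fractions. Since $I$ is finitely generated, evaluation at $c^k$ is a ring homomorphism $\Lambda\to\RR$ for almost all $k$. We consider only such $k$. The matrix $M_n(t):=\sum_it_iM_{i,n}$ over $\Lambda$ defines the symmetric bilinear form
\[
\beta_n(x,y):=x^TM_n(t)\,y\qquad(x,y\in K^{\nu_n}).
\]
Minors which vanish in $\Lambda$ vanish at $c^k$, so
\begin{equation}\label{eqn:special}
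\rank M_n(c^k)\le\rank_KM_n(t)\qquad\text{for all }n.
\end{equation}

Let $\Lambda_j\subseteq\Lambda$ be the image of the polynomials of degree at most $j$. By Hilbert's theorem, $\dim_\RR\Lambda_j$ agrees for large $j$ with a non-zero polynomial in $j$ of degree at most $m$. Put $C:=2^{m+1}$. Then for given $l\in\NN$ and $\eta>0$, all large $j$ satisfy
\begin{equation}\label{eqn:hilbert}
\dim\Lambda_{j+l+1}\le(1+\eta)\dim\Lambda_j,\qquad\dim\Lambda_{2j+1}\le C\dim\Lambda_j.
\end{equation}

Every finite-dimensional real subspace of $\Lambda$ has a basis $e_1,\dots,e_w$ with
\begin{equation}\label{eqn:scales}
e_i(c^k)>0\ \text{ for almost all }k,\qquad\lim_{k\to\cU}\frac{e_{i'}(c^k)}{e_i(c^k)}=0\ \text{ for }i'>i.
\end{equation}
To see this, take any basis and let $e_1$ be, up to sign, a member whose value at $c^k$ has the largest modulus for almost all $k$. Then $f\mapsto\lim_{\cU}f(c^k)/e_1(c^k)$ is a real linear functional on the subspace with value $1$ at $e_1$. Now proceed by induction with its kernel.

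\medskip
{\em Step 2: Blocks and lower bounds.} For each $j$, fix a basis of $\Lambda_j$ and use it to identify $\Lambda_j^{\nu_n}$ with the Euclidean space $(\RR^{\nu_n})^{\dim\Lambda_j}$. Also fix a basis $e_1,\dots,e_w$ of $\Lambda_{2j+1}$ satisfying \eqref{eqn:scales}. On $\Lambda_j^{\nu_n}$, we can expand
\[
\beta_n=\sum_{i=1}^we_i\,q_{i,n}
\]
with real symmetric bilinear forms $q_{i,n}$. Their matrices $Q_{i,n}$ are local.

A {\em block} of level $j$ and index $i$ is a definable sequence of real subspaces $Y_n\subseteq\Lambda_j^{\nu_n}$ such that, for all $n$, the forms $q_{1,n},\dots,q_{i-1,n}$ vanish on $Y_n\times Y_n$ and $q_{i,n}$ is non-degenerate on $Y_n$. We allow $Y_n=0$. The eigenvalues of $q_{i}|_{Y}$ are the non-zero eigenvalues of the definable map $P_YQ_iP_Y$. By Lemma~\ref{lem:definable}\,(b), the limits
\[
\sigma_\pm(Y):=\lim_{n\to\infty}\iota_\pm(q_{i,n}|_{Y_n})/\nu_n
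\]
exist. Their sum is $\lim_n\dim Y_n/\nu_n$. A {\em system} is a finite, possibly empty family of blocks of arbitrary levels which are pairwise $\beta_n$-orthogonal for all $n$. We let $\sigma_\pm$ be the sum of the numbers $\sigma_\pm(Y)$ over its blocks, and call $\sigma:=\sigma_++\sigma_-$ its {\em size}.

We claim that for every system and every sequence $n_k\to\infty$,
\begin{equation}\label{eqn:lower}
\lim_{k\to\cU}\frac{\iota_\pm(M_{n_k}(c^k))}{\nu_{n_k}}\ge\sigma_\pm.
\end{equation}
On a block of index $i$, evaluation at $c^k$ gives
\begin{equation}\label{eqn:leading}
\frac{\beta_n(\cdot,\cdot)(c^k)}{e_i(c^k)}=q_{i,n}+\sum_{i'>i}\frac{e_{i'}(c^k)}{e_i(c^k)}\,q_{i',n}.
\end{equation}
By \eqref{eqn:scales}, the norm of the last sum tends to zero along $\cU$, uniformly in $n$. Given $\eps>0$, Lemma~\ref{lem:definable}\,(a) provides $\delta>0$ such that all but $\eps\nu_n$ eigenvalues of $q_{i,n}|_{Y_n}$ have modulus greater than $\delta$. So for almost all $k$ and all $n$, the form \eqref{eqn:leading} on $Y_n$ has $\iota_\pm\ge\iota_\pm(q_{i,n}|_{Y_n})-\eps\nu_n$. Now map the external direct sum of the blocks to $\RR^{\nu_n}$ by adding the components and evaluating at $c^k$. The pull-back of $M_n(c^k)$ is the orthogonal sum of positive multiples of the forms \eqref{eqn:leading}. Pulling back does not increase $\iota_\pm$, and \eqref{eqn:lower} follows. In particular, every system has size at most one.

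\medskip
{\em Step 3: An almost maximal system exhausts the rank.} This step is a dimension count in the spirit of Siegel's lemma and the Tsen--Lang theorem. Let $\eta>0$. Choose a system whose size $\sigma$ is greater than the supremum of all sizes minus $\eta$. Let $l$ be an upper bound for the levels of its blocks, and let $s_n$ be the sum of their dimensions, so that $s_n/\nu_n\to\sigma$. We show that
\begin{equation}\label{eqn:rank}
\limsup_{n\to\infty}\frac{\rank_KM_n(t)}{\nu_n}\le\sigma+2(C+1)\eta.
\end{equation}

Choose $j$ as in \eqref{eqn:hilbert}, and write $v:=\dim\Lambda_j$ and $w:=\dim\Lambda_{2j+1}\le Cv$. Let $Z^0_n$ be the space of all $x\in\Lambda_j^{\nu_n}$ which are $\beta_n$-orthogonal to the blocks of the system. Expanding $\beta_n$ in a basis of $\Lambda_{j+l+1}$, we see that $Z^0$ is a finite intersection of spaces $(QY)^\perp$, where $Q$ is local and $Y$ is a block. So $Z^0$ is definable. Orthogonality to one vector of a block amounts to at most $\dim\Lambda_{j+l+1}$ real linear equations. Hence
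\[
\dim_\RR Z_n^0\ge v\nu_n-(1+\eta)\,v\,s_n.
\]
For $i=1,\dots,w$, let
\[
Z^i:=Z^{i-1}\cap(Q_iZ^{i-1})^\perp,\qquad Y^i:=Z^{i-1}\cap(Z^i)^\perp,
\]
where $\perp$ is the Euclidean complement. Thus $Z^i$ is the radical of $q_i$ on $Z^{i-1}$, and $Y^i$ is a complement of this radical. All these spaces are definable. Each $Y^i$ is a block of level $j$ and index $i$, and adding this one block to our system produces a system. By almost maximality, $\lim_n\dim Y_n^i/\nu_n<\eta$ for every $i$. Since $w\le Cv$ and $\sigma\le1$, we arrive at
\[
\dim_\RR Z_n^w\ge v\,\nu_n\big(1-\sigma-(C+1)\eta-o(1)\big).
\]

Let $U_n\subseteq K^{\nu_n}$ be the $K$-span of $Z_n^w$ and put $u_n:=\dim_KU_n$. Some projection onto $u_n$ coordinates is injective on $U_n$. It embeds $Z_n^w$ into $\Lambda_j^{u_n}$, so
\begin{equation}\label{eqn:isotropic}
u_n\ge\frac{\dim_\RR Z_n^w}{v}\ge\nu_n\big(1-\sigma-(C+1)\eta-o(1)\big).
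\end{equation}
All $q_{i,n}$ vanish on $Z_n^w\times Z_n^w$. Therefore, $\beta_n$ vanishes on $U_n\times U_n$.

Let $W_n$ be the $K$-span of the blocks of the system. The Gram determinant of $\beta_n$ on a real basis of a block is non-zero in $\Lambda$, as one sees by letting $k\to\cU$ in \eqref{eqn:leading} with $n$ fixed. As the blocks are orthogonal, $\dim_KW_n=s_n$ and $\beta_n$ is non-degenerate on $W_n$. Since $U_n$ is $\beta_n$-orthogonal to $W_n$, we get $U_n\cap W_n=0$. The matrix $M_n(t)$ maps $U_n\oplus W_n$ into the annihilator of $U_n$, which has dimension $\nu_n-u_n$. Consequently,
\[
\rank_KM_n(t)\le(\nu_n-u_n)+(\nu_n-u_n-s_n).
\]
Together with \eqref{eqn:isotropic}, this proves \eqref{eqn:rank}.

\medskip
{\em Step 4: Conclusion.} We have $\iota_+=\rank-\,\iota_-$. By \eqref{eqn:special}, \eqref{eqn:lower} and \eqref{eqn:rank}, the limit \eqref{eqn:ultra} lies in the interval $[\sigma_+,\sigma_++2(C+1)\eta]$. The system was chosen independently of $(n_k)$, and $\eta$ is arbitrary. So \eqref{eqn:ultra} does not depend on $(n_k)$. \qed

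\section{A Banach space-valued convergence theorem}\label{sec:BAP}

We return to graphs. Fix a weakly convergent sequence $(G_n)$ with vertex sets $V_n$, as well as $R\in\NN$ and $\eps>0$. In order to apply Theorem~\ref{thm:pencil}, we reduce to finitely many local patterns, with errors that do not depend on the kernel.

\subsection{Reduction to finitely many patterns}\label{sec:reduction}

By weak convergence, there is a finite set $\cB\subseteq\cA^{2R}$ with $\sum_{\alpha\in\cB}p(G_n,\alpha)\ge1-\eps$ for all $n$. Call a vertex {\em good} if its $2R$-ball belongs to $\cB$, and let $b$ bound the number of vertices of the balls in $\cB$. For $h\in\cK_R$, let $\tilde H_n^\omega$ arise from $H^\omega_{G_n}$ by setting to zero the rows and columns of all vertices which are not good. The two matrices share a principal submatrix of size at least $(1-\eps)|V_n|$. By Cauchy interlacing,
\begin{equation}\label{eqn:trunc}
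\|n_{H^\omega_{G_n}}-n_{\tilde H_n^\omega}\|_\infty\le\eps|V_n|.
\end{equation}

For $u\in V_n$, let $T_u$ be the set of good vertices in $B_R(u)$. If $x\in T_u$, then $B_R(u)\subseteq B_{2R}(x)$, and so $|T_u|\le b$. Since $\tilde H^\omega_n$ is Hermitian, an entry $\tilde H^\omega_n(x,y)$ can depend on $\omega_u$ only if both $x$ and $y$ lie in $T_u$. Moreover, the block indexed by $T_u\times T_u$ depends on at most $b^2$ labels.

Let $L\in\NN$. Choose $\xi_1,\dots,\xi_L$ uniformly in $[0,1]$ and $\kappa(u)$, $u\in V_n$, uniformly in $\{1,\dots,L\}$, all independent of each other and of $\omega$. The labelling $\xi\circ\kappa:u\mapsto\xi_{\kappa(u)}$ takes at most $L$ values. We compare it with $\omega$ by Lindeberg's replacement method. Glivenko--Cantelli theory was used for the IDS in the amenable case in \cite{SSV}. We need two classical results.
\begin{itemize}
\item The translates of a semialgebraic set form a class of finite VC dimension, cf.\@ \cite[Chapter~5]{vdD}.
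\item Let $\mathcal{E}$ be a countable class of Borel sets of finite VC dimension, and let $\mu_L$ be the empirical measure of $L$ independent samples from a probability measure $\mu$. Then $\EE\sup_{E\in\mathcal{E}}|\mu_L(E)-\mu(E)|\to0$ as $L\to\infty$, uniformly in $\mu$, cf.\@ \cite{VC}.
\end{itemize}

\begin{Lemma}\label{lem:labels}
There is $L\in\NN$, depending only on $b$ and $\eps$, such that for all $n\in\NN$, $h\in\cK_R$ and $\lambda\in\RR$,
\[
\big|\EE\,n_{\tilde H_n^\omega}(\lambda)-\EE\,n_{\tilde H_n^{\xi\circ\kappa}}(\lambda)\big|\le\eps|V_n|.
\]
\end{Lemma}

\begin{proof}
We replace $\omega_u$ by $\xi_{\kappa(u)}$ for one vertex after the other, and show that each step changes the expectation by at most $\eps$. Consider the step at $u$, where we may assume $T_u\ne\emptyset$. With the label $t$ at $u$ and the current labels elsewhere, the matrix has the form
\[
\begin{pmatrix}A&B\\B^*&D(t)\end{pmatrix},
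\]
where $D(t)$ is indexed by $T_u$, and $A,B$ do not depend on $t$. Let $g(t)$ be the number of its eigenvalues $\le\lambda$. The pair $(g,\xi)$ is independent of $(\omega_u,\kappa(u))$. So the step changes the expectation by the mean of
\begin{equation}\label{eqn:step}
\frac1L\sum_{l=1}^Lg(\xi_l)-\int_0^1g(t)\,dt.
\end{equation}
If $\lambda$ is not an eigenvalue of $A$, additivity of the inertia under Schur complements gives
\[
g(t)=n_A(\lambda)+n_{D(t)+\Sigma}(0),\qquad\Sigma:=-\lambda-B^*(A-\lambda)^{-1}B.
\]
Hence the modulus of \eqref{eqn:step} is at most
\[
X:=\sup_\Sigma\Big|\frac1L\sum_{l=1}^Ln_{D(\xi_l)+\Sigma}(0)-\int_0^1n_{D(t)+\Sigma}(0)\,dt\Big|,
\]
where $\Sigma$ runs over all Hermitian matrices of size $|T_u|$. As \eqref{eqn:step} is right-continuous in $\lambda$, this bound holds for every $\lambda$. Approximating $\Sigma$ from below, we may restrict the supremum to matrices over $\mathbb{Q}(i)$.

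Now condition on $\omega$, on $\kappa$, and on those $\xi_l$ which currently label a vertex other than $u$ on which $D$ depends. There are at most $b^2$ such indices $l$. The function $D(\cdot)$ is then fixed, and the remaining matrices $D(\xi_l)$ are independent samples from the image of Lebesgue measure under $D$. Further,
\[
n_{D+\Sigma}(0)=\sum_{j=1}^{|T_u|}\one_{E_j-\Sigma}(D),
\]
where $E_j$ is the semialgebraic set of Hermitian matrices of size $|T_u|$ with at least $j$ non-positive eigenvalues. For given $b$, only finitely many sets $E_j$ occur. The conditioned samples contribute at most $b^3/L$ to $X$. By the two results quoted above, the expected contribution of the others tends to zero as $L\to\infty$, at a rate depending only on $b$. So $\EE X\le\eps$ for a suitable $L=L(b,\eps)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Deterministic diagonal kernels with values in $\{0,1\}$ show that $d_R\le\Delta_R$. Hence a sequence which is Cauchy for all $\Delta_R$ converges weakly.

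Conversely, let $(G_n)$, $R$ and $\eps$ be as above, and take $L$ from Lemma~\ref{lem:labels}. Let $\hat G_n$ be the disjoint union of the $L^{|V_n|}$ graphs $(G_n,\kappa)$, where $\kappa:V_n\to\{1,\dots,L\}$ is regarded as an additional vertex colouring. The ball around a random vertex of $\hat G_n$ is the ball around a random vertex of $G_n$ with independent, uniform additional colours. So $(\hat G_n)$ converges weakly. For $h\in\cK_R$ and $\xi\in[0,1]^L$, consider the matrix $\hat H_n:=\bigoplus_\kappa\tilde H_n^{\xi\circ\kappa}$ on $\hat G_n$ and put
\[
\Phi_n(h,\xi,\lambda):=\frac{n_{\hat H_n}(\lambda)}{|V(\hat G_n)|}.
\]
By \eqref{eqn:trunc} and Lemma~\ref{lem:labels},
\begin{equation}\label{eqn:approx}
\Big|N_{G_n,h}(\lambda)-\int_{[0,1]^L}\Phi_n(h,\xi,\lambda)\,d\xi\Big|\le2\eps.
\end{equation}

If $x,y$ are good vertices of $\hat G_n$ at distance at most $R$, let the {\em type} of $(x,y)$ be the isomorphism class of $B_R^{\hat G_n}(x)$ with the marked vertex $y$. Only finitely many types $\tau$ occur in the whole sequence. Let $E_{\tau,n}$ be the $0$-$1$ matrix indicating the pairs of type $\tau$. Then $\hat H_n=\sum_\tau z_\tau E_{\tau,n}$, where the numbers $z_\tau\in\CC$ depend on $h$ and $\xi$, but not on $n$. Being Hermitian, $\hat H_n-\lambda$ is therefore a real linear combination of the matrices
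\[
I,\qquad E_{\tau,n}+E_{\tau,n}^T,\qquad i\,(E_{\tau,n}-E_{\tau,n}^T),
\]
with a coefficient vector $c=c(h,\xi,\lambda)$ independent of $n$. Apply to these matrices the homomorphism $X+iY\mapsto\left(\begin{smallmatrix}X&-Y\\Y&X\end{smallmatrix}\right)$, which doubles all multiplicities. We obtain real symmetric matrices $M_{1,n},\dots,M_{m,n}$ of size $\nu_n=2|V(\hat G_n)|$ with
\[
\Phi_n(h,\xi,\lambda)=1-\iota_+(M_n(c))/\nu_n.
\]
Their entries lie in $\{0,\pm1,\pm2\}$, and each row has at most $b$ non-zero entries. Thus (P1) holds. The diagonal entries of a fixed product of them are bounded functions of a ball of fixed radius in $\hat G_n$, which gives (P2). By Theorem~\ref{thm:pencil}, $\Phi_n$ converges uniformly in $(h,\xi,\lambda)$. Now \eqref{eqn:approx} yields
\[
\limsup_{n,n'\to\infty}\Delta_R(G_n,G_{n'})\le4\eps.
\]
So $(G_n)$ is Cauchy for $\Delta_R$, and $N_{G_n,h}(\lambda)$ converges uniformly in $(h,\lambda)$.

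It remains to identify the limit for each $h$, which is a standard matter of weak convergence. Fix $z\in\CC\setminus\RR$ and $\eta>0$. By essential self-adjointness, there is $r$ such that, with probability at least $1-\eta$, some function $f$ supported in $B_r^{G_\infty}(o)$ satisfies $\|(H-z)f-\delta_o\|<\eta$. This inequality involves only the labelled ball of radius $r+R$. On every graph with this ball and essentially self-adjoint $H$, it implies
\[
|\langle\delta_o,(H-z)^{-1}\delta_o\rangle-f(o)|\le\eta/|\operatorname{Im}z|.
\]
We can couple $(G_\infty,o)$ with the uniformly rooted graph $G_n$ so that these labelled balls agree with probability tending to one. Hence the Stieltjes transforms of $dN_{G_n,h}$ and $dN_h$ at $z$ differ by at most $(4\eta+o(1))/|\operatorname{Im}z|$. Thus $dN_{G_n,h}\to dN_h$ weakly. The uniform limit of the $N_{G_n,h}$ is right-continuous, and so it equals $N_h$. \qed

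\subsection{Banach space-valued functions}

In \cite{Pog}, a function $F$ is almost-additive if $F(G)/|V(G)|$ is Lipschitz continuous with respect to Elek's geometric distance $\delta_\rho$. With the spectral distance in its place, hyperfiniteness is no longer needed.

\begin{Corollary}\label{cor:banach}
Let $F$ map $\cG$, or a subfamily of $\cG$, to a Banach space. Assume that for every $\eps>0$ there are $R\in\NN$ and $D>0$ with
\[
\left\|\frac{F(G)}{|V(G)|}-\frac{F(G')}{|V(G')|}\right\|\le\eps+D\,\Delta_R(G,G')
\]
for all $G,G'$ in the domain. Then $F(G_n)/|V(G_n)|$ converges in norm along every weakly convergent sequence in the domain.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the normalized values form a Cauchy sequence.
\end{proof}

This class contains the expected eigenvalue counting function of every kernel. It also contains the single function with values in $\ell^\infty(\cK_R\times\RR)$ which collects all those of range $R$. This answers the second question of \cite{Pog}.

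\begin{Remark}\label{rem:necessary}
One cannot drop hyperfiniteness and keep all almost-additive functions. On the graphs of degree at most $d$, the $\ell^\infty$-valued function $F(G):=|V(G)|\,\delta_\rho(G,\cdot)$ is almost-additive by the triangle inequality. Its normalized values converge only along $\delta_\rho$-Cauchy sequences, and these are hyperfinite by \cite[Proposition~2.3]{El08}.
\end{Remark}

The results of \cite{El12,NS} say that statistically close hyperfinite graphs are geometrically close. Here is the spectral counterpart for arbitrary graphs.

\begin{Corollary}\label{cor:finite}
Fix a degree bound and a finite set of colours. For all $R\in\NN$ and $\eps>0$, there is $r\in\NN$ such that any two such finite graphs with $d_r(G,G')\le1/r$ satisfy $\Delta_R(G,G')\le\eps$.
\end{Corollary}

\begin{proof}
Otherwise, there is a counterexample $(G_r,G_r')$ for each $r$. By compactness, $(G_r)$ converges weakly along a subsequence. As the distances $d_r$ increase with $r$, the graphs $G'_r$ have the same limit along this subsequence. Alternating between the two sequences contradicts Theorem~\ref{thm:main}.
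\end{proof}

\section{Integrated density of states}\label{sec:IDS}

\subsection{Uniform approximation of the IDS}

For deterministic kernels, Theorem~\ref{thm:main} removes hyperfiniteness from the approximation theorem in \cite[Section~6]{Pog} and integrality from that in \cite{ATV}. For random kernels, it concerns expectations. We now pass to single realizations.

\begin{Corollary}\label{cor:random}
Let $(G_n)$ converge weakly, and let $R\in\NN$ and $0<\eps<1$. Then there are $a>0$ and $n_0\in\NN$ such that for all $n\ge n_0$ and all $h\in\cK_R$,
\[
\PP\big(\|N^\omega_{G_n,h}-N_h\|_\infty>5\eps\big)\le\frac4\eps\,e^{-a|V(G_n)|}.
\]
In particular, if $|V(G_n)|/\log n\to\infty$, then for each kernel $h$, almost surely $N^\omega_{G_n,h}\to N_h$ uniformly on $\RR$.
\end{Corollary}

\begin{proof}
In the notation of Section~\ref{sec:reduction}, put $\Psi^\omega:=n_{\tilde H_n^\omega}/|V_n|$ and $\Psi:=\EE\,\Psi^\omega$. Changing one label changes $\tilde H_n^\omega$ by a matrix of rank at most $b$, and hence $\Psi^\omega$ by at most $b/|V_n|$. The bounded differences inequality \cite{McD} gives
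\[
\PP\big(|\Psi^\omega(\lambda)-\Psi(\lambda)|>\eps\big)\le2\exp(-2\eps^2|V_n|/b^2)
\]
for each $\lambda$, and the same bound for left limits. Apply both at the points $\lambda_j:=\inf\{\lambda\,|\,\Psi(\lambda)\ge j\eps\}$, $1\le j<1/\eps$. Outside the exceptional events, monotonicity yields $\|\Psi^\omega-\Psi\|_\infty\le2\eps$. By \eqref{eqn:trunc}, we then have $\|N^\omega_{G_n,h}-N_{G_n,h}\|_\infty\le4\eps$. Theorem~\ref{thm:main} and the Borel--Cantelli lemma finish the proof.
\end{proof}

If the disorder takes countably many values, independence is not needed.

\begin{Corollary}\label{cor:DPS}
Let $G_n$ be random finite coloured graphs. Assume that $p(G_n,\alpha)\to p(\alpha)$ in probability for all $\alpha$, where $p$ is a non-random probability vector on each $\cA^r$. Then $\sup_{h\in\cK_R}\|N_{G_n,h}-N_h\|_\infty\to0$ in probability for every $R$.
\end{Corollary}

\begin{proof}
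Every subsequence has a further subsequence which almost surely converges weakly to $p$. Apply Theorem~\ref{thm:main} to it.
\end{proof}

The sofic models of ergodic finite-state processes in \cite{DPS} converge locally and empirically, so they satisfy this assumption. Hence Theorem~C of that paper holds for all real potentials instead of rational ones, and uniformly in the potential.

\subsection{L\"uck approximation}

Uniform convergence of distribution functions implies uniform convergence of their jumps. So for deterministic kernels, the normalized multiplicity of $\lambda$ as an eigenvalue of $H_{G_n}$ converges to the jump of $N_h$ at $\lambda$, uniformly in $\lambda$ and $h$. There is also a version without self-adjointness.

\begin{Corollary}\label{cor:lueck}
Let $(G_n)$ converge weakly. Let $A$ be a deterministic rule of range $R$ as in Definition~\ref{defi:kernel}, but not necessarily Hermitian. Then
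\[
\lim_{n\to\infty}\frac{\dim\ker A_{G_n}}{|V(G_n)|}=N_{A^*A}(0),
\]
uniformly over all such $A$.
\end{Corollary}

\begin{proof}
The rule $A^*A$ is a kernel of range $2R$, and $\dim\ker A_G=n_{A_G^*A_G}(0)$ for $G\in\cG$.
\end{proof}

A sofic approximation of a finitely generated group $\Gamma$ is a sequence of edge-coloured graphs converging weakly to a Cayley graph of $\Gamma$. Matrices over $\CC\Gamma$, made square by adding zeros, become rules as above on the Cartesian products of these graphs with a complete graph whose vertices have distinct colours. The limit in Corollary~\ref{cor:lueck} is then the normalized von Neumann dimension of the kernel. Thus we recover the sofic L\"uck approximation theorem over $\CC$ of {\sc Jaikin-Zapirain} \cite{JZ}. For one fixed matrix, Theorem~\ref{thm:small} and the convergence of moments are all that is needed.

\begin{Remark}
Finite range cannot be weakened to continuous dependence on the rooted graph. Let $H$ be diagonal with $H(x,x)=2^{-k}$, where $k\le\infty$ is the distance from $x$ to the nearest vertex of degree one. On finite paths, $H$ is positive definite, while $H=0$ on their limit, the two-sided infinite path. So the distribution functions do not converge to the IDS at $\lambda=0$.
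\end{Remark}

Two problems are not addressed by our method. The proof of Theorem~\ref{thm:pencil} uses an ultrafilter and gives no bound for the radius $r$ in Corollary~\ref{cor:finite}. Moreover, all arguments rely on singular values, and they do not decide whether normalized ranks over fields of positive characteristic converge along weakly convergent sequences.

\end{document}
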